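\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tq}{\tilde{\mathfrak{q}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CT}{\operatorname{CT}}

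\begin{document}

\title[Closed equations of mirrors]{Closed equations of mirrors to log Calabi--Yau pairs:\\ blow-ups of toric varieties in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be a log Calabi--Yau pair obtained by blowing up a smooth projective toric variety along general hypersurfaces of its boundary divisors. When the divisors carrying the centers are disjoint, Arg\"uz showed that the Gross--Siebert mirror algebra can be computed order by order from the heart of the canonical wall structure. We give a closed presentation of this algebra. It holds in every dimension and for any number of centers, which may meet. The relations are polynomial, are read off from the fan and the Newton polytopes of the centers, and involve no change of parameters. In particular the mirror family is the completion of an explicit family of finite type.
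\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
To a log Calabi--Yau pair $(X,D)$ with a zero-dimensional stratum, Gross and Siebert attach a mirror algebra. It has a basis of theta functions whose structure constants are punctured Gromov--Witten invariants \cite{GSint}, or equivalently counts of broken lines in the canonical wall structure \cite{GScan}. Neither description provides equations directly.

For surfaces the mirror has been identified for positive pairs \cite{GHK,LZ} and written out in examples \cite{Ba}, and a threefold is treated in \cite{Du}. In higher dimensions the best understood pairs are blow-ups of toric varieties along hypersurfaces lying in pairwise disjoint boundary divisors. Building on \cite{AG}, Arg\"uz proved that their mirror algebra is the ring of theta functions of a wall structure in $\RR^n$, the \emph{heart} \cite[Theorem~4.6]{A}. This gives an algorithm, to be run for each pair and each order. In \cite{A} it led to equations for blow-ups of $\PP^3$ along one or two curves, and for the blow-ups with one center studied in \cite{AAK}. Later, Arg\"uz--Bousseau identified the mirror of a cluster variety with a degeneration of its dual \cite{AB}. Fei recently gave a finite procedure producing a presentation of the mirror of a smooth affine variety defined by a Laurent phenomenon algebra \cite{Fei}.

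In this paper we replace the algorithm of \cite{A} by a formula, and we remove all disjointness assumptions. No positivity is assumed, so $X\setminus D$ need not be affine.

\subsection{Background}\label{sec:background}
Let $\Sigma$ be a smooth projective fan in $M_\RR$, where $M\cong\ZZ^n$ and $n\geq2$. Let $\Sigma(1)$ be its set of primitive ray generators. Choose $m_1,\dots,m_r\in\Sigma(1)$, with repetitions allowed. For each $a$ let $H_a\subset D_{m_a}$ be a connected hypersurface which is a general member of a complete base point free linear system. Let
\begin{equation}\label{eq:blowup}
\pi\colon X\longrightarrow X_\Sigma
\end{equation}
be the successive blow-up of the strict transforms of $H_1,\dots,H_r$, and let $D$ be the strict transform of the toric boundary.

We have $N_1(X)=N_1(X_\Sigma)\oplus\bigoplus_a\ZZ E_a$, where $E_a$ is a general exceptional fiber over $H_a$. Let $Q$ be the monoid of integral points of the Mori cone of $X_\Sigma$. We write $t^A$ for the monomial of a class $A$, and put $q^\beta=t^\beta$ for $\beta\in Q$ and $t_a=t^{-E_a}$.

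Let $\psi\colon M\to N_1(X_\Sigma)$ be a piecewise linear function with kink $[D_\rho]$ along each codimension one cone $\rho$. Let $P_a\subset m_a^\perp$ be the Newton polytope of $H_a$, and set $\varphi_a(m)=-\min_{\mu\in P_a}\langle\mu,m\rangle$. For a function $\phi$ on $M$ we write
\[\phi(m,m'):=\phi(m)+\phi(m')-\phi(m+m').\]
By convexity $\psi(m,m')\in Q$ and $\varphi_a(m,m')\in\NN$. We define $\cA$ to be the algebra over $\kk[Q][t_1^{\pm1},\dots,t_r^{\pm1}]$ with generators $x_m$, $m\in M$, and relations $x_0=1$ and
\begin{equation}\label{eq:main}
x_m\,x_{m'}=q^{\psi(m,m')}\prod_{a=1}^r\big(1+t_ax_{m_a}\big)^{\varphi_a(m,m')}\;x_{m+m'}.
\end{equation}
It is finitely generated. Indeed, subdivide $\Sigma$ so that all $\varphi_a$ are linear on its cones, and fix a finite set $G\supset\Sigma(1)$ containing generators for the lattice points of each cone. Then the $x_m$ with $m\in G$ generate $\cA$.

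\subsection{Outline of the paper and main results}
Put $K=\kk[\![\,t_b/t_a: a<b,\ m_a=m_b]\!][t_1^{\pm1},\dots,t_r^{\pm1}]$. If the $m_a$ are distinct, this is the ring of Laurent polynomials, and $K[\![Q]\!]$ is the completed base ring of the heart. In \S\ref{sec:mirror} we see that the structure constants of \cite{GSint} define an algebra $R(X,D)$ over $K[\![Q]\!]$, complete for the ideal $\fq=(q^\beta:\beta\neq0)$. Let $\widehat\cA$ be the $\fq$-adic completion of $\cA\otimes_{\kk[t^{\pm1}]}K$.

\begin{mainthm}[= Theorem \ref{thm:main}]\label{A}
For every pair $(X,D)$ as in \eqref{eq:blowup} there is an isomorphism of $K[\![Q]\!]$-algebras $\widehat\cA\cong R(X,D)$. It is equivariant for the boundary torus, and sends $x_m$ to $\vartheta_m$ modulo $\fq$.
\end{mainthm}

For the pairs of \cite{A}, this evaluates in closed form, over $K[\![Q]\!]$, the ring computed there by the heart. The result also holds without inverting the exceptional classes. The mirror family of \cite{GSint} depends on the choice of a sharp toric monoid containing the effective classes, and in \eqref{eq:QC} we define such monoids $Q_C$ for large integers $C$.

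\begin{mainthm}[= Theorem \ref{thm:sharp}]\label{B}
For $C\gg0$, the mirror algebra of $(X,D)$ over $\kk[\![Q_C]\!]$ is the completion of the $\kk[Q_C]$-subalgebra of $\cA$ generated by the $x_m$, $m\in G$.
\end{mainthm}

For example, if $X_\Sigma=\PP^n$ has rays $e_0,\dots,e_n$ and $H_a$ has degree $d_a$, the mirror is
\begin{equation}\label{eq:Pn}
x_{e_0}x_{e_1}\cdots x_{e_n}=q\prod_a(1+t_ax_{m_a})^{d_a}.
\end{equation}

These theorems describe the algebra and not its theta basis. In general the $x_m$ are not theta functions, we have no closed formula for the change of basis, and we make no claim about volume forms. The equations can also involve non-effective classes, so $Q_C$ cannot be replaced in Theorem~\ref{B} by the monoid of effective classes. In \S\ref{sec:Pn} we do obtain the equation in theta functions for $\PP^n$ when one boundary divisor carries no center, which covers the three-dimensional examples of \cite{A}. In \S\ref{sec:AAK} we extend the comparison of \cite{A} with \cite{AAK} from hypersurfaces to complete intersections.

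The proof uses neither \cite{AG} nor \cite{A}. In \S\ref{sec:mirror} we compute only the leading terms of the mirror in codimension one. In \S\ref{sec:rigid} we show that these terms determine the algebra when the $P_a$ are unimodular simplices without parallel edges. In \S\ref{sec:general} we reduce to that case by treating the coefficients of the $H_a$ as new coordinates.

Several ideas come from earlier work. The base $K[\![Q]\!]$ is modeled on the Gross--Siebert locus of \cite{GHK}. The relations \eqref{eq:main} have the shape of the mirrors of toric complete intersections in \cite{Gi,HV}. That simplices force deformations to be locally unique is a principle from \cite{GSII,GSann}; see also \cite{FFR}. Our version of it starts from a flat deformation, with no log structure or local models given beyond codimension one.

\medskip\noindent\textbf{Conventions.} The field $\kk$ is algebraically closed of characteristic zero, and $N=\operatorname{Hom}(M,\ZZ)$. For a cone $\tau$, $\Lambda_\tau$ is the lattice it spans. The letters $\sigma,\rho,\omega$ denote cones of $\Sigma$ of codimension $0,1,2$. The maximal cones containing $\rho$ are $\sigma_\pm=\rho+\RR_{\geq0}m_\pm$, with $m_\pm\in\Sigma(1)$. We fix an ample divisor class $\ell$ on $X_\Sigma$ and set $\fq_d=(q^\beta:\ell(\beta)\geq d)$. For a ring $B$, the Stanley--Reisner ring $B[\Sigma]$ has basis $\bar x_m$, $m\in M$. The product $\bar x_m\bar x_{m'}$ is $\bar x_{m+m'}$ if $m,m'$ lie in a common cone, and zero otherwise. Its spectrum has strata $O_\tau=\Spec B[\Lambda_\tau]$, with monomials $z^m$, and affine open sets $U_\tau=\bigcup_{\tau'\supseteq\tau}O_{\tau'}$.

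\section{Mirrors to blow-ups of toric pairs}\label{sec:mirror}

\subsection{The pairs and the algebra $\cA$}
By Bertini's theorem, on the stratum of $X_\Sigma$ indexed by $\tau$ the $H_a$ with $m_a\in\tau$ cut out a simple normal crossing divisor. Hence $(X,D)$ is a simple normal crossing pair with $K_X+D=0$, and its strata are the strict transforms of the toric strata. We identify the integral points of its tropicalization with $M$.

The function $\varphi_a$ vanishes at $m_a$ and is linear on each cone containing $m_a$. Set $\kappa_{a\rho}=H_a\cdot D_\rho$ if $m_a\in\rho$, and $\kappa_{a\rho}=0$ otherwise. In the first case $\kappa_{a\rho}$ is the kink of $\varphi_a$ along $\rho$, that is, the lattice length of the face of $P_a$ dual to $\rho$. The boundary curve of $X$ indexed by $\rho$ has class $\kappa_\rho=[D_\rho]-\sum_a\kappa_{a\rho}E_a$. We put
\[f_a=1+t_a\bar x_{m_a},\qquad f_\rho=\prod_af_a^{\kappa_{a\rho}}.\]

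\begin{lemma}\label{lem:central}
We have $\cA/\fq\cA=\kk[t^{\pm1}][\Sigma]$.
\end{lemma}
\begin{proof}
If $m,m'$ lie in no common cone, then $\psi(m,m')\neq0$ and \eqref{eq:main} reduces to $x_mx_{m'}=0$. Suppose that they lie in a common cone and $\varphi_a(m,m')>0$. A cone containing $m+m'$ contains $m$ and $m'$, so it cannot contain $m_a$. Thus $x_{m_a}x_{m+m'}=0$ modulo $\fq$, and the $a$-th factor of \eqref{eq:main} can be dropped.
\end{proof}

\subsection{The mirror algebra}
Let $\cE_a$ be the sum of the total transforms of the exceptional divisors over the $H_b$ with $b\leq a$ and $m_b=m_a$. The ideal of the union of these $H_b$ pulls back to $\cO_X(-\cE_a)$, so $C\pi^*\ell-\cE_a$ is nef for $C\gg0$. For such $C$ the monoid
\begin{equation}\label{eq:QC}
Q_C=\{A\in N_1(X)\ :\ \pi_*A\in Q,\quad \cE_a\cdot A\leq C\,\ell(\pi_*A)\text{ for all }a\}
\end{equation}
contains all effective classes. Call $a$ \emph{last} if no $b>a$ has $m_b=m_a$. Put $s_a=t^{E_a}$ if $a$ is last, and otherwise $s_a=t^{E_a-E_b}$ for the smallest such $b$. Put $s=\prod_as_a$ and $\tilde q^\beta=s^{-C\ell(\beta)}q^\beta$. The monomials $\tilde q^\beta$ and $s_a$ identify $Q_C$ with $Q\oplus\NN^r$. Let $\tq=(\tilde q^\beta:\beta\ne0)$ and
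\[S=\kk[\![s_a:a\text{ not last}]\!][s_a:a\text{ last}].\]
Then $K=S[1/s]$ is a regular domain, and $t_a-t_b$ is a unit in $K$ if $a\neq b$ and $m_a=m_b$.

We use the following facts. Here $I\subset Q_C$ is any ideal with finite complement.

\smallskip\noindent(G1) \cite{GSint}. The module $R_I=\bigoplus_{m\in M}(\kk[Q_C]/I)\vartheta_m$ is a commutative algebra for the product $\vartheta_m\vartheta_{m'}=\sum N^A_{mm'm''}t^A\vartheta_{m''}$. The number $N^A_{mm'm''}$ is the virtual count of genus zero punctured maps of class $A$ with contact orders $m,m',-m''$. The last marked point $x_{\rm out}$ must map to a fixed, arbitrary point of the open stratum indexed by $m''$. The terms with $A=0$ give the Stanley--Reisner product. The product is homogeneous for the grading by $\ZZ^{\Sigma(1)}$ in which $\deg t^A$ is the vector of intersection numbers of $A$ with the components of $D$, and $\deg\vartheta_m$ is the vector of coordinates of $m$ in a cone containing it.

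\smallskip\noindent(G2) \cite[Theorems B and C]{GScan}, \cite{GHS}. The algebra $R_I$ is the ring of theta functions of the canonical wall structure. Each wall is swept out by the legs of tropicalizations of one-pointed punctured maps of some class $A\neq0$ and contact order $u$. It carries a function $\exp(c\,t^Az^{-u})$, where $c$ is a weighted virtual count of these maps. The theta functions are sums over broken lines. The open set $U_\rho\subset\Spec R_I$ has coordinate ring
\begin{equation}\label{eq:slab}
(\kk[Q_C]/I)[\Lambda_\rho][Z_+,Z_-]\big/\big(Z_+Z_--t^{\kappa_\rho}z^{m_\rho}f^{\rm can}_\rho\big).
\end{equation}
Here $Z_\pm$ are the monomials of $m_\pm$, and $m_\rho=m_++m_-+\sum_a\kappa_{a\rho}m_a$ is their sum in the affine structure of $(X,D)$. The function $f^{\rm can}_\rho$ is the product of the functions on the walls through a fixed very general point of $\rho$.

\smallskip
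The grading in (G1) is the action of the boundary torus. Setting $\deg x_m=\deg\vartheta_m$ makes \eqref{eq:main} homogeneous.

The degree of $s_a$ is a standard basis vector if $a$ is last, and zero otherwise, while $\deg\vartheta_{m''}\geq0$. So for fixed $m,m',\beta$, the coefficient of $\tilde q^\beta$ in $\vartheta_m\vartheta_{m'}$ is a finite $S$-linear combination of theta functions. Hence the product is defined on
\[R_C=\varprojlim_d\ \bigoplus_{m\in M}\big(S[\tilde q^\beta:\beta\in Q]/\tq^d\big)\vartheta_m .\]
No curve contracted by $\pi$ passes through a general point of a stratum, so $R_C/\tq R_C=S[\Sigma]$. We define $R(X,D)$ as the $\fq$-adic completion of $R_C[1/s]$. It does not depend on $C$, and its reduction modulo $\fq$ is $K[\Sigma]$.

\subsection{The equations in codimension one}
We need a standard property of nodes.

\begin{lemma}\label{lem:node}
Let $J$ be a nilpotent ideal of a ring $B$. Let $\cO$ be a flat $B$-algebra such that $\cO/J\cO$ is a localization of $(B/J)[\Lambda_\rho][\bar u,\bar v]/(\bar u\bar v)$. Let $u,u'$ lift $\bar u$ and let $v,v'$ lift $\bar v$, with $uv=0$. Put $\gamma=u'v'$. Assume either that $\gamma=0$, or that no localization is made and $\gamma$ is a Laurent polynomial over $B$ in lifts of the coordinates of $(B/J)[\Lambda_\rho]$. Then $\gamma=0$, $u'\in(1+J\cO)u$ and $v'\in(1+J\cO)v$.
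\end{lemma}
\begin{proof}
Suppose that $u'=\lambda u+\delta$ and $v'=\lambda'v+\delta'$, with $\lambda,\lambda'\in1+J\cO$ and $\delta,\delta',\gamma\in J^k\cO$. This holds for $k=1$. In $J^k/J^{k+1}\otimes\cO/J\cO$ we have $\bar u\delta'+\bar v\delta=\gamma$. The three terms lie in independent submodules, so they vanish. Hence $\delta$ is a multiple of $\bar u$ and $\delta'$ is a multiple of $\bar v$ there. Absorbing them into $\lambda,\lambda'$ increases $k$.
\end{proof}

\begin{proposition}\label{prop:slab}
For each $\rho$ there are functions $u,v,g$ on the open set $U_\rho$ of $\operatorname{Spf}R(X,D)$, with $u,v$ lifting $\bar x_{m_+},\bar x_{m_-}$, such that
\begin{equation}\label{eq:adm}
uv=q^{[D_\rho]}g,\qquad g|_{O_\rho}=z^{m_++m_-}f_\rho .
\end{equation}
\end{proposition}
\begin{proof}
Consider first a wall whose class is contracted by $\pi$. Its curves lie in a fiber $\pi^{-1}(x)$, so their tropicalizations lie in the cone indexing the orbit of $x$. That cone has dimension at least $n-1$, and the centers contain no torus fixed point. So the wall lies in some $\rho$, and $x$ is one of the $\kappa_{a\rho}$ points of $H_a\cap D_\rho$ for a unique $a$. A broken line crossing $\rho$ acquires a positive power of $t^{\kappa_\rho}\in\tq$. Hence modulo $\tq$ broken lines neither bend nor change cone. So in \eqref{eq:slab} we have $\vartheta_{m_\pm}\equiv Z_\pm$ and $\vartheta_m\equiv z^m$ for $m\in\rho$, modulo $\tq$.

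Let $w$ denote the theta functions of the ray generators of $\rho$. On $U_\rho\subset\operatorname{Spf}R_C$, any lifts $u,v$ of $\bar x_{m_\pm}$ satisfy $uv=\gamma(w)+\alpha u+\alpha'v$ with $\gamma,\alpha,\alpha'\equiv0$ modulo $\tq$. Replacing $u,v$ by $u-\alpha',v-\alpha$ and iterating, we obtain
\[uv=\gamma(w),\qquad\gamma\in S[w^{\pm1}][\![\tilde q]\!].\]
Apply Lemma~\ref{lem:node} to the ring \eqref{eq:slab} modulo $t^{\kappa_\rho}$, with $J=\tq$. It shows that modulo $I$ the monomial $t^{\kappa_\rho}$ divides $\gamma$, and that $u=\lambda Z_++t^{\kappa_\rho}\delta$ and $v=\lambda'Z_-+t^{\kappa_\rho}\delta'$ with $\lambda,\lambda'\equiv1$ modulo $\tq$. Multiply these, take the coefficient of $1$ in the basis $1,Z_\pm,Z_\pm^2,\dots$, and let $I$ shrink. We get
\begin{equation}\label{eq:gamma}
\gamma(z)\equiv t^{\kappa_\rho}z^{m_\rho}f_\rho^{\rm can}\pmod{t^{\kappa_\rho}\tq}.
\end{equation}
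So \eqref{eq:adm} follows once we show
\begin{equation}\label{eq:orderzero}
f_\rho^{\rm can}\equiv\prod_a\big(1+t^{E_a}z^{-m_a}\big)^{\kappa_{a\rho}}\pmod{\tq}.
\end{equation}

For surfaces \eqref{eq:orderzero} is the multiple cover formula of \cite{GPS}; we include an argument for all $n$. Modulo $\tq$, the function $f_\rho^{\rm can}$ is a product of contributions of the points $x$ above. Each depends only on the formal neighborhood of $\pi^{-1}(x)$ in $(X,D)$. In suitable coordinates at $x$ the boundary is $y_1\cdots y_{n-1}=0$ and the center is $y_1=y_n=0$. So it suffices to treat $(\PP^1)^n$ blown up along $\{0\}\times\{1\}\times(\PP^1)^{n-2}$, with $m_1=e_1$ and $m_\pm=\pm e_2$.

Let $L$ be the class of the second factor. By homogeneity, $\vartheta_{e_2}\vartheta_{-e_2}$ involves only the terms $t^{L-jE}\vartheta_{je_1}$ with $j\geq0$, and $L-jE$ is effective only for $j\leq1$. For $j=0$ the only curve is the line through the chosen general point, which is unobstructed. Thus $\vartheta_{e_2}\vartheta_{-e_2}=t^L+c\,t^{L-E}\vartheta_{e_1}$ for a constant $c$. By \eqref{eq:gamma}, $f_\rho^{\rm can}\equiv c+t^Ez^{-e_1}$. Wall functions have constant term $1$, so $c=1$.
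\end{proof}

\section{Deformations of the central fiber: the unimodular case}\label{sec:rigid}

\begin{definition}
An \emph{admissible deformation} is a $\fq$-adically complete $K[\![Q]\!]$-algebra $R$, flat modulo each $\fq_d$, with $R/\fq R=K[\Sigma]$, which satisfies the conclusion of Proposition~\ref{prop:slab}. The centers are \emph{unimodular} if each $P_a$ is a unimodular simplex and, for $a\neq b$, no edge of $P_a$ is parallel to an edge of $P_b$.
\end{definition}

For unimodular centers each $f_\rho$ equals $1$ or a single $f_a$. In this section we prove the following.

\begin{theorem}\label{thm:rigid}
If the centers are unimodular, every admissible deformation $R$ admits an isomorphism $\widehat\cA\to R$ which is the identity modulo $\fq$. If the $R/\fq_dR$ are graded compatibly with the gradings of \S\ref{sec:mirror}, the isomorphism can be chosen homogeneous.
\end{theorem}

Some hypothesis is needed. For instance $uv=qf_a^2$ and $uv=q(f_a^2+q)$ have the same leading term, but only the first has a singular general fiber.

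\subsection{Frames}
Let $V=\Spec K[\Sigma]$ and let $\cO$ be the structure sheaf of $\operatorname{Spf}R$. Let $Y\subset V$ be the union of the strata of codimension at least two and the sets $Y_\rho=\{f_\rho=0\}\subset O_\rho$. It is closed of pure codimension two. Put $V^\circ=V\setminus Y$, $\cG_d=N\otimes\fq_d\cO$ and $\cG=\cG_1$.

The scheme $V$ is Cohen--Macaulay by Reisner's criterion, and $\cG/\cG_d$ is an iterated extension of free $\cO_V$-modules. So sections of $\cO$ and of $\cG/\cG_d$ extend across closed sets of codimension two. Moreover $H^1(V^\circ,\cG/\cG_d)=H^2_Y(V,\cG/\cG_d)$ has no nonzero element supported in codimension three or more. This gives:

\smallskip\noindent(P) A $\cG/\cG_d$-torsor on $V^\circ$ is trivial if it is trivial on the punctured spectrum of the local ring of $V$ at each generic point of $Y$.

\smallskip
Choose lifts $F_a\in R$ of the $f_a$, and put $F_\rho=\prod_aF_a^{\kappa_{a\rho}}$. A \emph{frame} on an open set is a family of sections $x_m$ of $\cO$ lifting the $\bar x_m$, with $x_0=1$ and
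\begin{equation}\label{eq:frame}
x_mx_{m'}=q^{\psi(m,m')}\prod_aF_a^{\varphi_a(m,m')}x_{m+m'}.
\end{equation}
A section $\xi$ of $\cG$ acts on frames by $x_m\mapsto\exp\langle\xi,m\rangle\,x_m$.

\begin{lemma}\label{lem:torsor}
On $V^\circ$ the sheaf $\cT$ of frames is a $\cG$-torsor.
\end{lemma}
\begin{proof}
Let $\tau$ have codimension at most one. Let $U'_\tau\subset U_\tau$ be the affine neighborhood of $O_\tau$ on which the $F_a$ with $m_a\notin\tau$ are invertible. There the substitution $y_m=x_m\prod_{m_a\notin\tau}F_a^{-\varphi_a(m)}$ removes these $F_a$ from \eqref{eq:frame}. A frame is then a homomorphism from the monoid of lattice points above the graph of $(\psi,(\varphi_a)_{m_a\in\tau})$, localized along $\tau$, with prescribed reduction and prescribed values $q^\beta,F_a$ over the origin. These piecewise linear functions are linear on the maximal cones containing $\tau$.

So for $\tau=\sigma$ a frame is a homomorphism $M\to\cO^\times$ with prescribed reduction, and the lemma holds on $O_\sigma$. For $\tau=\rho$ a frame consists of a homomorphism $w\colon\Lambda_\rho\to\cO^\times$ and functions $u=y_{m_+}$, $v=y_{m_-}$, with prescribed reductions, satisfying
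\begin{equation}\label{eq:approx}
uv=c\,(F_\rho+\epsilon_\rho),\qquad c:=q^{[D_\rho]}w^{m_++m_-},
\end{equation}
with $\epsilon_\rho=0$. The prescribed reduction of $w^m$ restricts to $z^m$ on $O_\rho$. Those of $u,v$ are $\bar x_{m_\pm}$, because $\varphi_a(m_a)=0$. We call a triple $(w,u,v)$ with these reductions satisfying \eqref{eq:approx} an \emph{approximate frame with error $\epsilon_\rho$}.

Suppose that $\epsilon_\rho\equiv\alpha u+\alpha'v+\mu F_\rho$ modulo $\fq_{d+1}$, with $\alpha,\alpha',\mu\in\fq_d\cO$, and with $\mu=0$ if $d=0$. Then the substitution
\begin{equation}\label{eq:absorb}
u\mapsto u-c\alpha',\qquad v\mapsto(v-c\alpha)/(1+\mu)
\end{equation}
makes the error vanish modulo $\fq_{d+1}$. By \eqref{eq:adm} and the case $d=0$, there is an approximate frame on $U'_\rho$ with error in $\fq\cO$. Where $F_\rho$ is invertible, dividing $v$ by $1+\epsilon_\rho/F_\rho$ yields a frame.

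Take two frames on an affine open set where $F_\rho$ is invertible. After acting by $\cG$ they are $(w,u,v)$ and $(w,u',v')$. Lemma~\ref{lem:node}, applied modulo $q^{[D_\rho]}$ and each $\fq_d$, gives $u'\in(u,q^{[D_\rho]})=(u)$, and likewise $v'\in(v)$. Since $uv$ is not a zero divisor, $u'=\lambda u$ and $v'=\lambda^{-1}v$ for a unique $\lambda$. It reduces to $1$ on both branches. So the action is simply transitive.
\end{proof}

\subsection{The strata of codimension two}
Fix $\omega$. Let $W$ be the spectrum of the local ring of $V$ at the generic point of $O_\omega$, and let $W^\circ$ be the punctured spectrum. Since $W$ has depth two, the map
\begin{equation}\label{eq:inj}
H^1(W^\circ,\cG_d/\cG_{d+1})\longrightarrow H^1(W^\circ,\cG/\cG_{d+1})
\end{equation}
is injective. The next lemma takes the place of a consistency check around a joint.

\begin{lemma}\label{lem:joint}
For any choice of the $F_a$ and any $d$, the torsor $\cT/\cG_d$ is trivial on $W^\circ$.
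\end{lemma}
\begin{proof}
If not, the first obstruction is a nonzero sum $\sum_{\ell(\beta)=d}h_\beta q^\beta$ with $h_\beta\in N\otimes H^1(W^\circ,\cO_V)$. It survives the base change $q^\beta\mapsto\chi(\beta)\varepsilon^{\ell(\beta)}$ to $K[\![\varepsilon]\!]$ for a suitable homomorphism $\chi\colon Q\to\kk^\times$, and \eqref{eq:inj} remains injective. So we make this base change and show that the induced torsor is trivial.

\emph{Step 1: a toric comparison family.} All $F_a$ are units on $W$. For a frame put $y_m=x_m\prod_aF_a^{-\varphi_a(m)}$. These functions satisfy $y_my_{m'}=q^{\psi(m,m')}y_{m+m'}$, which are the equations of a flat toric family $T$ over $K[\varepsilon]$ with central fiber $V$. Their reductions define a morphism $\bar y\colon V\setminus\{\prod f_a=0\}\to V$. It is an isomorphism on the completions along the deepest stratum, so it is \'etale near that stratum and hence on $W$. By flatness, a local frame is an \'etale map to $T$ modulo each power of $\varepsilon$. Also $T$ lifts uniquely along $\bar y$ to a flat deformation $\cO'$ of $W$, on which the $y_m$ exist globally.

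For a vector $\nu=(\nu_\sigma)_{\sigma\supset\omega}$ of integers, let $\cF_\nu\subset\cO[1/\varepsilon]$ be the sheaf on $W^\circ$ of functions with $\varepsilon$-adic order at least $\nu_\sigma$ along the component indexed by $\sigma$. Thus $\cF_0=\cO$ and $\cF_{\nu+1}=\varepsilon\cF_\nu$. Under a local frame, $\cF_\nu$ is the pullback of the analogous sheaf $\cF^T_\nu$ on $T$, which is generated by monomials $\varepsilon^jy_m$. A change of frame multiplies each monomial by an element of $1+\varepsilon\cO$. So the resulting isomorphism
\[\bar y^*(\cF^T_\nu/\cF^T_{\nu+1})\cong\cF_\nu/\cF_{\nu+1}\]
does not depend on the frame, and is defined on all of $W^\circ$. Hence the sheaves $\cF_\nu/\cF_{\nu'}$ for $\nu\leq\nu'\leq\nu+1$, and the natural maps among them, are the same for $\cO$ as for $\cO'$.

\emph{Step 2: a count of lengths.} Write $\Gamma=\Gamma(W^\circ,-)$. For such $\nu,\nu'$ put
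\[\delta(\nu,\nu')=\operatorname{length}\operatorname{coker}\big(\Gamma\cF_\nu\to\Gamma(\cF_\nu/\cF_{\nu'})\big).\]
This is finite. Indeed, $\Gamma\cF_\nu$ is the fractional ideal of $\Gamma\cO=\cO(W)$ defined by the same orders. So $\Gamma\cF_\nu/\Gamma\cF_{\nu'}$ is a finite torsion-free module on the two-dimensional scheme $W$, which restricts to $\cF_\nu/\cF_{\nu'}$ on $W^\circ$. The cokernel is its first local cohomology module, and has finite length.

Let $\nu\leq\nu'\leq\nu''\leq\nu+1$. By the snake lemma, $\delta(\nu,\nu')+\delta(\nu',\nu'')-\delta(\nu,\nu'')$ is the length of the cokernel of $\Gamma(\cF_\nu/\cF_{\nu''})\to\Gamma(\cF_\nu/\cF_{\nu'})$. By Step 1 this length is the same for $\cO'$. Define $\delta'$ using $\cO'$, and put $\Delta=\delta-\delta'$. Then $\Delta(\nu,\nu'')=\Delta(\nu,\nu')+\Delta(\nu',\nu'')$. Multiplication by $\varepsilon$ gives $\Delta(\nu+1,\nu'+1)=\Delta(\nu,\nu')$. Therefore, for $\nu\leq\nu'\leq\nu+1$,
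\[\Delta(\nu,\nu+1)=\Delta(\nu,\nu')+\Delta(\nu',\nu+1)=\Delta(\nu',\nu'+1).\]
So $\Delta(\nu,\nu+1)$ is independent of $\nu$. It vanishes for $\nu=0$, because functions on $W^\circ$ extend to $W$ and then lift.

\emph{Step 3: conclusion.} Fix $m$, and let $\nu$ be the vector of orders of $y_m$. As $y_m$ is invertible in $\cO[1/\varepsilon]$, it generates $\cF_\nu$ locally. For $\cO'$ it does so globally, so $\delta'(\nu,\nu+1)=0$. By Step 2, $\delta(\nu,\nu+1)=0$. The local $y_m$ define a global section of $\cF_\nu/\cF_{\nu+1}$, which therefore lifts to $\Gamma\cF_\nu$. The lift lies locally in $(1+\varepsilon\cO)y_m$. Such lifts, for $m$ in a basis of $M$, trivialize the torsor.
\end{proof}

\subsection{The choice of the functions $F_a$}

\begin{lemma}\label{lem:F}
If the centers are unimodular, the $F_a$ can be chosen so that a frame exists on every $U'_\rho$.
\end{lemma}
\begin{proof}
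Suppose that we have approximate frames on all $U'_\rho$ with errors in $\fq_d\cO$, where $d\geq1$. We show that changing the $F_a$ and the $u,v$ by elements of $\fq_d\cO$ moves the errors into $\fq_{d+1}\cO$. The lemma follows in the limit. Fix $\beta$ with $\ell(\beta)=d$, and let $\bar\epsilon_\rho\in K[\Lambda_\rho]$ be the restriction to $O_\rho$ of the coefficient of $q^\beta$ in $\epsilon_\rho$.

\emph{Step 1: a cocycle.} On $U'_\rho\cap O_{\sigma_+}$ the pair $(w,u)$ determines a frame $p_\rho^+$. On $U'_\rho\cap O_{\sigma_-}$ the pair $(w,v)$ determines a frame $p_\rho^-$. Where $F_\rho$ is invertible we have the frame $p_\rho=(w,u,v/(1+\epsilon_\rho/F_\rho))$. Let $n_\rho\in N$ be the primitive normal to $\rho$ which is positive on $\sigma_+$. Writing differences of frames as sections of $\cG$, we have
\begin{equation}\label{eq:jump}
p_\rho-p_\rho^+=0,\qquad p_\rho-p_\rho^-=n_\rho\otimes\log(1+\epsilon_\rho/F_\rho).
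\end{equation}
So these frames trivialize $\cT/\cG_d$ on $U'_\rho\setminus Y_\rho$. By Lemma~\ref{lem:joint} and (P), $\cT/\cG_d$ has a section $p$ on $V^\circ$. Lift $p$ to a frame $p_\sigma$ on each $O_\sigma$.

The difference between $p$ and our trivialization on $U'_\rho\setminus Y_\rho$ extends over $Y_\rho$ and lifts to $\cG(U'_\rho)$. Acting by it on $(w,u,v)$ does not change $\epsilon_\rho$. So, for the purpose of studying the errors, we may assume that $p_\rho^\pm-p_{\sigma_\pm}$ is a section of $\cG_d$ on $U'_\rho\cap O_{\sigma_\pm}$.

Fix $\omega$, and order cyclically the cones containing it. The $p_\rho$ give a \v Cech cocycle with values in $\cG_d$ for the cover of $W^\circ$ by the $U_\rho$, $\rho\supset\omega$. Its value on the maximal cone $\sigma$ between $\rho$ and the next cone $\rho'$ is $(p_\rho-p_\sigma)-(p_{\rho'}-p_\sigma)$. By Lemma~\ref{lem:joint} and \eqref{eq:inj}, its coefficient $(c_\sigma)$ at $q^\beta$ is a coboundary.

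\emph{Step 2: residues.} Expand functions as Laurent series in the coordinates $\bar x_e$, $e\in\Sigma(1)\setminus\omega$, with coefficients in the function field of $O_\omega$. Let $\CT$ denote the constant term. A function on $W\cap U_\rho$ has the same constant term on its two branches, namely that of its restriction to $O_\rho$. So $\sum_\sigma\CT(hc_\sigma)=0$ for all $h\in\cO_V(U_\omega)$.

A function on $U'_\rho\cap O_{\sigma_\pm}$ has an expansion with coefficients in $K[\Lambda_\omega]$, since the inverted $f_b$ have constant term $1$. Thus the terms $p_\rho^\pm-p_{\sigma_\pm}$ contribute elements of $N\otimes K[\Lambda_\omega]$ to the sum. By \eqref{eq:jump}, with the $n_\rho$ now oriented cyclically,
\[\sum_{\rho\supset\omega}n_\rho\otimes\CT(h\bar\epsilon_\rho/f_\rho)\in N\otimes K[\Lambda_\omega].\]
Let $m_a\in\omega$. Multiply by $\prod_{m_b\in\omega}f_b$ and reduce modulo $f_a$. The other $f_b$ remain nonzero in the domain $K[\Lambda_\omega]/(f_a)$, so
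\begin{equation}\label{eq:residue}
\sum_{\rho\supset\omega,\ \kappa_{a\rho}=1}n_\rho\otimes\CT(h\bar\epsilon_\rho)\equiv0\pmod{f_a}.
\end{equation}

\emph{Step 3: gluing.} For $\kappa_{a\rho}=1$, substitute $z^{m_a}=-1/t_a$ in $\bar\epsilon_\rho$. We obtain a Laurent polynomial $\eta_\rho$ over $K$ in the $\bar x_e$, where $e$ runs over the other ray generators of $\rho$. Take for $\omega$ the facet of $\rho$ opposite to such an $e$. With $h=\bar x_e^j$ and $j\geq1$, equation \eqref{eq:residue} shows that $\eta_\rho$ has no negative powers of $\bar x_e$. So $\eta_\rho$ is a polynomial.

The face of $P_a$ dual to $\omega$ is a segment or a triangle. So \eqref{eq:residue} has two or three terms, and the only linear relation among their $n_\rho$ is $\sum n_\rho=0$. Taking $h=1$, we see that the polynomials $\eta_\rho$ with $\rho\supset\omega$ have the same restriction to $O_\omega$.

For any cone $\tau\ni m_a$, the cones $\rho\supset\tau$ with $\kappa_{a\rho}=1$ subdivide, modulo $\tau$, the codimension one skeleton of the normal fan of a face of $P_a$. So they are connected through facets containing $\tau$. Hence each monomial has the same coefficient in all the $\eta_\rho$ in which it can occur. The $\eta_\rho$ are therefore the restrictions of one element $\eta_{a,\beta}\in K[\Sigma]$.

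Add a lift of $\sum_{\ell(\beta)=d}\eta_{a,\beta}q^\beta$ to each $F_a$. The leading term of each error now lies in the ideal $(u,v,F_\rho)$, and \eqref{eq:absorb} removes it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
Choose the $F_a$ as in Lemma~\ref{lem:F}. By Lemma~\ref{lem:joint} and (P), each $\cT/\cG_d$ is trivial on $V^\circ$. The groups $\Gamma(V^\circ,\cG/\cG_d)=N\otimes\fq R/\fq_dR$ form a surjective system, so $\cT$ has a section. It extends over $Y$, and we obtain $x_m\in R$ satisfying \eqref{eq:frame}.

Next we arrange that $F_a=1+t_ax_{m_a}$. Suppose that this holds modulo $\fq_d$. For $\xi\in N\otimes\fq_dR$ and $\mu_a\in\fq_dR$, the substitution
\[F_a\mapsto\exp(\mu_a)F_a,\qquad x_m\mapsto\exp(\zeta_m)x_m,\qquad\zeta_m:=\langle\xi,m\rangle+\sum_b\varphi_b(m)\mu_b,\]
preserves \eqref{eq:frame}. It changes $F_a-1-t_ax_{m_a}$ by $f_a\mu_a-t_a\bar x_{m_a}\zeta_{m_a}$ modulo $\fq_{d+1}$. So we need the $K[\Sigma]$-linear map
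\[(\xi,\mu)\longmapsto(f_a\mu_a-t_a\bar x_{m_a}\zeta_{m_a})_a\in K[\Sigma]^r\]
to be surjective, which we check at a point of a stratum $O_\tau$. If $m_a\notin\tau$, the $a$-th component there is $\mu_a$. The ray generators $e$ of $\tau$ are linearly independent, so the $\zeta_e$ can be prescribed independently of $\mu$. For each $e$, at most one $f_a$ with $m_a=e$ vanishes at the point, since the differences $t_a-t_b$ are units. We use $\zeta_e$ for that component and $\mu_b$ for the others. This proves surjectivity.

In the limit we obtain a homomorphism $\phi\colon\widehat\cA\to R$. It is an isomorphism modulo $\fq$ by Lemma~\ref{lem:central}. Since $R/\fq_dR$ is flat, it is an isomorphism modulo each $\fq_d$, by Nakayama's lemma.

Finally, let $R$ be graded and suppose that $\phi$ is homogeneous modulo $\fq_d$. Let $\phi_\chi$, $\chi\neq0$, be its finitely many components of nonzero weight modulo $\fq_{d+1}$. For $g$ in the boundary torus, $\log(g\phi g^{-1}\phi^{-1})$ is a $K[\![Q]\!]$-linear derivation $R\to\fq_dR$ with leading term $\sum(\chi(g)-1)\phi_\chi$. By independence of characters, some linear combination $\partial$ of these derivations has leading term $\sum\phi_\chi$. Then $\exp(-\partial)\circ\phi$ is homogeneous modulo $\fq_{d+1}$. These corrections converge. \qed

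\section{Equations of mirrors: the general case}\label{sec:general}

\subsection{The universal centers}
We realize $(X,D)$ as a fiber of a pair with unimodular centers. Let $M''$ be the lattice with coordinate functions $c_{a\mu}$, for $1\leq a\leq r$ and $\mu\in P_a\cap N$. Let $\Sigma''$ be the standard fan in $M''_\RR$ of a projective space $\PP$. Put $M'=M\oplus M''$ and
\[P'_a=\operatorname{conv}\{\mu+c_{a\mu}:\mu\in P_a\cap N\}.\]
These are unimodular simplices, and different ones have no parallel edges. The associated functions $\varphi'_a$ on $M'$ restrict to $\varphi_a$ on $M$.

\begin{lemma}\label{lem:fan}
There is a smooth projective refinement $\Sigma'$ of $\Sigma\times\Sigma''$, containing $\Sigma$ as a subfan, such that each $\varphi'_a$ is linear on the cones containing $m_a$.
\end{lemma}
\begin{proof}
Let $\phi_{a\mu}\geq0$ be the function which is linear on the cones of $\Sigma$ and equals $\varphi_a+\mu$ on $\Sigma(1)$. Let $\phi''$ be linear on the cones of $\Sigma''$ and equal to $1$ on $\Sigma''(1)$, so that $c_{a\mu}\leq\phi''$. Put
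\[\theta_a=\min\big(\phi'',\ \min_\mu(\phi_{a\mu}+c_{a\mu})\big).\]
This function is concave on each cone of $\Sigma\times\Sigma''$ and vanishes on $M_\RR$. On a cone containing $m_a$ we have $\phi_{a\mu}=\varphi_a+\mu$, and one of these functions is zero. So there $\theta_a=\varphi_a-\varphi'_a$. Subdivide into the common domains of linearity of the $\theta_a$. Then take a projective toric resolution which leaves smooth cones intact \cite[Theorem~11.1.9]{CLS}.
\end{proof}

If $H_a$ has equation $\sum h_{a\mu}\chi^\mu$, let $H'_a\subset D_{m_a}\subset X_{\Sigma'}$ be the hypersurface with equation $\sum h_{a\mu}\chi^{\mu+c_{a\mu}}$. It is connected and belongs to the base point free system with polytope $P'_a$. The torus of $\PP$ acts transitively on the choices of nonzero coefficients $h_{a\mu}$, so the $H'_a$ are general. Blowing them up gives a pair $(X',D')$ as in \eqref{eq:blowup}, with unimodular centers and the same ring $K$. The fiber of $X'\to\PP$ over the identity of the torus is $(X,D)$.

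We view $N_1(X_\Sigma)$, the group of linear relations among $\Sigma(1)$, as a subgroup of $N_1(X_{\Sigma'})$. Then $\psi'(m,m')=\psi(m,m')$ for $m,m'\in M$.

\begin{lemma}\label{lem:fiber}
The algebra $R(X,D)$ is the subalgebra of $R(X',D')$ of elements having degree zero at every $e\in\Sigma'(1)\setminus\Sigma(1)$.
\end{lemma}
\begin{proof}
The pullback to $X_{\Sigma'}$ of the toric boundary of $\PP$ is a nef divisor $\sum_{e\notin\Sigma(1)}d_eD_e$ with all $d_e>0$. Elements of $K$ have degree zero at these $e$. If $q^\beta\vartheta_{m''}$ does too, pairing with this divisor shows that $m''\in M$. Then $\beta\in N_1(X_\Sigma)$, and pushing forward along $X_{\Sigma'}\to X_\Sigma$ gives $\beta\in Q$. So the subalgebra has the topological basis $\vartheta_m$, $m\in M$, over $K[\![Q]\!]$.

It remains to compare the numbers $N^A_{mm'm''}$ for $A\in N_1(X)$ and $m,m',m''\in M$; compare \cite[Proposition~3.13]{AG} for a similar statement about walls. Choose the point constraint in the fiber $X$. The class $A$ has degree zero over $\PP$, so every family of maps to $X'$ satisfying the constraint factors through $X$. The inclusion $X\subset X'$ is strict, and the Artin fan of $X$ is open in that of $X'$. So the two moduli spaces coincide. Their relative obstruction theories are given by the cohomology of the pulled back log tangent bundles twisted by $\cO(-x_{\rm out})$. The two bundles differ by a trivial quotient, and $\cO(-x_{\rm out})$ has no cohomology on a curve of genus zero. So the virtual classes agree.
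\end{proof}

\begin{theorem}\label{thm:main}
For every $(X,D)$ as in \eqref{eq:blowup} there is a homogeneous isomorphism of $K[\![Q]\!]$-algebras $\widehat\cA\to R(X,D)$ sending $x_m$ to $\vartheta_m$ modulo $\fq$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:slab} and Theorem~\ref{thm:rigid} to $(X',D')$. We obtain homogeneous elements $x_m\in R(X',D')$, $m\in M'$, which lift the $\bar x_m$ and satisfy the relations \eqref{eq:main} of $X'$. By Lemma~\ref{lem:fiber}, those with $m\in M$ lie in $R(X,D)$. They satisfy the relations \eqref{eq:main} of $X$. The resulting map $\widehat\cA\to R(X,D)$ is an isomorphism modulo $\fq$ by Lemma~\ref{lem:central}, and hence an isomorphism by flatness.
\end{proof}

\subsection{The family over a sharp monoid}
Let $\cA_C\subset\cA$ be the $\kk[Q_C]$-subalgebra generated by the $x_m$ with $m\in G$.

\begin{theorem}\label{thm:sharp}
For $C\gg0$ there are compatible isomorphisms of $\kk[Q_C]$-algebras $\cA_C/I\cA_C\cong R_I$, for all ideals $I\subset Q_C$ with finite complement.
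\end{theorem}
\begin{proof}
Fix a large $C_0$ and put $B=R_{C_0}[1/s]$. The ring $R_{C_0}$ is a quotient of a power series ring over a polynomial ring over $S$, so $B$ is excellent \cite{KS}. Its $\fq$-adic completion is $R(X,D)$. Let $B^h$ be its henselization along $\fq B$. By Artin--Popescu approximation \cite[Tag~0AH5]{St}, a solution in the completion of a finite polynomial system over $B$ is congruent modulo $\fq$ to a solution in $B^h$. Since $\cA$ is finitely presented, Theorem~\ref{thm:main} gives a homomorphism $\cA\to B^h$ with $x_m\equiv\vartheta_m$ modulo $\fq$.

Inside $R(X,D)$ consider the increasing unions $R^\dagger=\bigcup_CR_C[1/s]$ and $J=\bigcup_C\tq_CR_C$, where $\tq_C$ is the ideal $\tq$ for the constant $C$. Since $s^{-1}\tq_C\subset\tq_{C+1}$, the set $J$ is an ideal of $R^\dagger$ containing $\fq B$. Each pair $(R_C,\tq_CR_C)$ is complete, hence henselian. Being henselian passes to filtered unions, and depends only on the ideal as a non-unital ring \cite[Tag~09XI]{St}. So $(R^\dagger,J)$ is henselian, and $B\to R^\dagger$ extends to $B^h$. For $C\gg0$ the images of the finitely many $x_m$, $m\in G$, lie in $\vartheta_m+\tq_CR_C$. This gives a homomorphism $\cA_C\to R_C$.

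Choose a finite presentation of $\kk[\Sigma]$ on the generators $\bar x_m$, $m\in G$. By Lemma~\ref{lem:central}, each of its relations evaluated at the $x_m$ lies in $\fq\cA$, and so in $\tq_C\cA_C$ for $C\gg0$. Thus modulo the maximal ideal of $Q_C$, the algebra $\cA_C$ is a quotient of $\kk[\Sigma]$, and its map to $R_C$ induces the identity of $\kk[\Sigma]$. So $\cA_C/I\cA_C\to R_I$ is an isomorphism modulo the maximal ideal. Since $R_I$ is flat, it is an isomorphism.
\end{proof}

\section{Explicit equations for mirrors to blow-ups of projective space}\label{sec:Pn}

Let $X_\Sigma=\PP^n$, with rays $e_0,\dots,e_n$ and line class $L$, and put $q=t^L$. Let $d_a$ be the degree of $H_a$. Then $\sum_i\psi(e_i)=L$ and $\sum_i\varphi_a(e_i)=d_a$, so \eqref{eq:Pn} holds in $\cA$. The hypersurface \eqref{eq:Pn} has the same central fiber as the mirror. By flatness and Theorems~\ref{thm:main} and~\ref{thm:sharp}, its completion is the mirror family, both over $K[\![Q]\!]$ and over $\kk[\![Q_C]\!]$ for $C\gg0$.

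If one boundary divisor is left untouched, we can pass to theta functions.

\begin{proposition}\label{prop:Pn}
Assume that no $m_a$ equals $e_0$, and put $g_i=\prod_{m_a=e_i}(1+t_a\vartheta_{e_i})^{d_a}$. Then
\[\vartheta_{e_0}\vartheta_{e_1}\cdots\vartheta_{e_n}=q\Big(\prod_{i=1}^ng_i-\prod_{i=1}^n(g_i-1)\Big).\]
\end{proposition}
\begin{proof}
Let $\sigma$ be the cone spanned by $e_1,\dots,e_n$, and consider degrees at $e_0$. The degree of $q$ is one, that of $t_a$ is zero, and that of $\vartheta_m$ is zero exactly when $m\in\sigma$. So these $\vartheta_m$ multiply as monomials, and the left hand side equals $q\,P(\vartheta_{e_1},\dots,\vartheta_{e_n})$ for a polynomial $P$ over $K$.

Let $\rho$ be the facet of $\sigma$ opposite to $e_i$. Take $u=\vartheta_{e_i}$ and $v=\vartheta_{e_0}$, and absorb into $v$ the terms of $P$ divisible by $u$. Then \eqref{eq:gamma} and \eqref{eq:orderzero} give $P|_{\vartheta_{e_i}=0}=\prod_{j\neq i}g_j$.

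The class of a wall meeting the interior of $\sigma$ has degree zero at $e_0$, so it is contracted by $\pi$. We saw in the proof of Proposition~\ref{prop:slab} that there are no such walls. For an endpoint in $\sigma$, homogeneity gives $\vartheta_{e_i}=z^{e_i}$ for $i\geq1$, and hence $\vartheta_{e_0}=qz^{e_0}P(z)$. A broken line with final exponent in $\sigma$, followed backwards, stays inside $\sigma$ and never bends. So it cannot have asymptotic direction $e_0$. Thus no monomial of $P$ is divisible by all $n$ variables. This property and the restrictions above determine $P$, and the stated polynomial has both.
\end{proof}

If at most $n-1$ divisors carry centers, some $g_i$ equals $1$ and the second product vanishes. For $n=3$ we recover the equations of \cite[\S5]{A}. If $n$ divisors carry centers, we obtain \eqref{eq:Pn} by taking $x_{e_i}=\vartheta_{e_i}$ for $i\geq1$ and $x_{e_0}=\vartheta_{e_0}+q\prod_i\big((g_i-1)/\vartheta_{e_i}\big)$. So the theta functions themselves need not satisfy \eqref{eq:main}.

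\begin{example}
Blow up one general point on each boundary line of $\PP^2$, and index the centers by $0,1,2$. The mirror is $x_{e_0}x_{e_1}x_{e_2}=q\prod_i(1+t_ix_{e_i})$. The coefficient $\alpha=qt_0t_1t_2$ has class $L-E_0-E_1-E_2$, which is not effective. So this equation is not defined over the monoid of effective classes. The substitution $t_ix_{e_i}=(t_iy_i+\alpha)/(1-\alpha)$ turns it into
\[y_0y_1y_2=t^L+\sum_it^{L-E_i}y_i+t^{2L-E_0-E_1-E_2},\]
in which all classes are effective. The substitution changes the coordinates but not the parameters.
\end{example}

\section{Comparison with the Abouzaid--Auroux--Katzarkov mirrors}\label{sec:AAK}

\begin{corollary}\label{cor:alg}
If all $m_a$ lie in one cone of $\Sigma$, then $\bigoplus_mK[Q]\vartheta_m$ is a subalgebra of $R(X,D)$, isomorphic to $\cA\otimes_{\kk[t^{\pm1}]}K$ without completion.
\end{corollary}
\begin{proof}
Represent $\ell$ by an effective toric divisor whose coefficients vanish on a maximal cone containing all $m_a$. Pairing degrees with this divisor gives a grading in which $K$ has degree zero, $q^\beta$ has degree $\ell(\beta)$, and the $x_m$ and $\vartheta_m$ have nonnegative degrees. Reduction modulo $\fq_d$ does not affect the pieces of degree less than $d$. So the homogeneous isomorphism of Theorem~\ref{thm:main} identifies the two algebras degree by degree.
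\end{proof}

Let $X_0$ be a smooth projective toric variety with cocharacter lattice $M_0$. Let $B_1,\dots,B_r$ be connected general members of complete base point free systems on $X_0$. Take $X_\Sigma=X_0\times(\PP^1)^r$, and let $H_a$ be the preimage of $B_a$ in the divisor where the coordinate of the $a$-th factor $\PP^1$ vanishes. These centers meet over the intersections of the $B_a$, so for $r\geq2$ the pair lies outside the setting of \cite{A}.

By Corollary~\ref{cor:alg} we may set all $q^\beta$ equal to $1$. The $\varphi_a$ factor through $M_0$, so \eqref{eq:main} then makes $x_{m_a}$ invertible, with $x_{m+m_a}=x_mx_{m_a}$. Consider the affine toric variety whose monomials are the lattice points of
\[\{(m,\eta)\in(M_0)_\RR\oplus\RR^r\ :\ \eta_a\geq\varphi_a(m)\text{ for all }a\},\]
and let $F_a$ be the monomial of the $a$-th basis vector of $\ZZ^r$. Send $x_m$, for $m\in M_0$, to the monomial of $(m,\varphi_1(m),\dots,\varphi_r(m))$, and send $x_{m_a}$ to $(F_a-1)/t_a$. This identifies each fiber of the mirror over $q=1$ with the complement of the hypersurfaces $F_a=1$ in this toric variety. That complement is the affine model of the mirror attached in \cite[\S11]{AAK} to the complete intersection $B_1\cap\dots\cap B_r$. The case $r=1$ is due to Arg\"uz \cite[Theorem~6.3]{A}.

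\begin{thebibliography}{99}
\bibitem{AAK} M.~Abouzaid, D.~Auroux, L.~Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES 123 (2016).
\bibitem{A} H.~Arg\"uz, \emph{Equations of mirrors to log Calabi--Yau pairs via the heart of canonical wall structures}, arXiv:2109.08664.
\bibitem{AB} H.~Arg\"uz, P.~Bousseau, \emph{Fock--Goncharov dual cluster varieties and Gross--Siebert mirrors}, arXiv:2206.10584.
\bibitem{AG} H.~Arg\"uz, M.~Gross, \emph{The higher dimensional tropical vertex}, arXiv:2007.08347.
\bibitem{Ba} L.~J.~Barrott, \emph{Explicit equations for mirror families to log Calabi--Yau surfaces}, Bull. Korean Math. Soc. 57 (2020).
\bibitem{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem{Du} T.~Ducat, \emph{The 3-dimensional Lyness map and a self-mirror log Calabi--Yau 3-fold}, preprint, 2021.
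\bibitem{Fei} J.~Fei, \emph{Theta functions and intrinsic mirrors of Laurent phenomenon algebras}, arXiv:2611.32571.
\bibitem{FFR} S.~Felten, M.~Filip, H.~Ruddat, \emph{Smoothing toroidal crossing spaces}, arXiv:1908.11235.
\bibitem{Gi} A.~Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998.
\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).
\bibitem{GHS} M.~Gross, P.~Hacking, B.~Siebert, \emph{Theta functions on varieties with effective anti-canonical class}, Mem. Amer. Math. Soc. 278 (2022).
\bibitem{GPS} M.~Gross, R.~Pandharipande, B.~Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).
\bibitem{GSII} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. 19 (2010).
\bibitem{GSann} M.~Gross, B.~Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. 174 (2011).
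\bibitem{GSint} M.~Gross, B.~Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.
\bibitem{GScan} M.~Gross, B.~Siebert, \emph{The canonical wall structure and intrinsic mirror symmetry}, Invent. Math. 229 (2022).
\bibitem{HV} K.~Hori, C.~Vafa, \emph{Mirror symmetry}, arXiv:hep-th/0002222.
\bibitem{KS} K.~Kurano, K.~Shimomoto, \emph{Ideal-adic completion of quasi-excellent rings (after Gabber)}, Kyoto J. Math. 61 (2021).
\bibitem{LZ} J.~Lai, Y.~Zhou, \emph{Mirror symmetry for log Calabi--Yau surfaces II}, preprint, 2022.
\bibitem{St} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.
\end{thebibliography}

\end{document}
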